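\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}

\title{\textbf{A short proof of cleftness for projective representations of compact quantum groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

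\begin{abstract}
\noindent We give a short proof of the theorem of De Commer, Martos and Nest that every action of a compact quantum group $\G$ on $\B(H)$ is implemented by a unitary, which is then a representation twisted by a measurable $2$-cocycle. We show first that $L^\infty(\G)$ is properly infinite unless $\G$ is of Kac type. Each of the two resulting cases is then settled by a computation with the density matrix of an invariant state. The proof uses only the Peter--Weyl theory of $\G$ and the comparison theory of projections.
\end{abstract}

\tableofcontents

\section{\textsc{Introduction}}

When a second countable compact group acts on $\B(H)$, with $H$ a separable Hilbert space, each group element acts by conjugation with a unitary that is determined up to a phase. A Borel choice of these unitaries is multiplicative up to a $2$-cocycle. Actions on type I factors therefore carry the same information as projective representations.

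For a compact \emph{quantum} group $\G$, De Commer \cite{DC} took the actions $\delta:\B(H)\to\B(H)\vt L^\infty(\G)$ as the definition of projective representations. There are now no points at which to choose unitaries. Whether $\delta$ is implemented by a unitary, in which case it is called \emph{cleft}, becomes a question about projections: is $\delta(e)$ equivalent to $e\otimes 1$ when $e$ has rank one? De Commer, Martos and Nest proved that the answer is always positive \cite[Theorem 3.1.15]{DMN}. We give a simpler proof of their theorem, with no separability assumption on $H$ or $\G$. See Section \ref{sec.main}.

The proof in \cite{DMN} first reduces to ergodic actions, using the structure of the ranges of normal conditional expectations on $\B(H)$. It then splits $L^\infty(\G)$ into a properly infinite and a finite summand, and makes the latter into a compact quantum group of Kac type, the \emph{normal Kac quotient}. To this quotient it applies \cite[Corollary 5.2]{DC}, a finite dimensionality result obtained from the theory of Galois co-objects. Donvil and Vaes \cite[Section 2]{DV} have since given an elementary treatment of the Kac case. It includes the fact that an action commutes with the modular group of an invariant state, which they prove by means of the unitary implementation and the Tomita operator. The simplest proof of the general theorem known to us is that of \cite{DMN}, with the Kac case taken from \cite{DV}.

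Our main observation is that there is never anything to split. \emph{If $L^\infty(\G)$ has a non-zero finite summand, then $\G$ itself is of Kac type.} This takes two lines of computation with matrix coefficients, and it replaces the construction of the normal Kac quotient. We have not found the statement in the literature. See Section \ref{sec.dich}.

The two remaining cases are treated with the density matrix $\varrho$ of an arbitrary invariant normal state, so no reduction to ergodic actions is needed. Outside the Kac case, summability of the eigenvalues of $\varrho$ forces $\delta(e)$ to be properly infinite. This is a variant, without semifinite traces, of the argument of \cite{DMN} for the properly infinite summand. See Section \ref{sec.nonKac}. In the Kac case we show that $\delta(\varrho)=\varrho\otimes 1$. The idea of exploiting modular invariance is not new, and our identity \eqref{eq.comm} is a bounded form of \cite[Theorem 2.2(viii)]{DV}. However, we obtain it directly from the invariance of the Haar state, with no unitary implementation, no extension of the antipode to $L^\infty(\G)$ and no unbounded operators. See Section \ref{sec.Kac}. The last step, from the equivalence of projections to the unitary and its cocycle, is standard and is carried out as in \cite{DMN}.

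\section{\textsc{Preliminaries}}

\subsection{Conventions and notations}

Hilbert spaces are non-zero and of arbitrary dimension. We write $\Tr$ for the usual trace on $\B(H)$, $\vt$ for the von Neumann algebra tensor product and $\sim$ for Murray--von Neumann equivalence, and we use leg numbering. A projection $P$ in a von Neumann algebra is \emph{properly infinite with central support $1$} precisely when $Pc$ is infinite for every non-zero central projection $c$. Besides the definitions and the polar decomposition, we need three facts from comparison theory.

\begin{theo}[{\cite[6.3.8, 6.3.5, 8.2.8 and 8.4.3]{KR}}]\label{theo.proj}
Let $N$ be a von Neumann algebra.
\begin{enumerate}[i)]
\item The supremum of finitely many finite projections of $N$ is finite.
\item Two $\sigma$-finite, properly infinite projections of $N$ with the same central support are equivalent.
\item If $N$ is finite, it has a normal centre-valued trace, and projections with the same centre-valued trace are equivalent.
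\end{enumerate}
\end{theo}

\subsection{Compact quantum groups}

Throughout, $\G$ is a compact quantum group and $M=L^\infty(\G)$. The co-multiplication is $\Delta:M\to M\vt M$. The Haar state $h$ is normal and faithful on $M$, and satisfies $(h\otimes\id)\Delta(m)=h(m)1=(\id\otimes h)\Delta(m)$. One says that $\G$ is of \emph{Kac type} if $h$ is a trace.

The coefficients of the irreducible unitary representations of $\G$ span a $\sigma$-weakly dense Hopf $*$-algebra $\Pol(\G)\subset M$. We denote its antipode by $S$ and its co-unit by $\varepsilon$, and write $\Delta(a)=\sum a_{(1)}\otimes a_{(2)}$ for $a\in\Pol(\G)$. The following is part of Woronowicz's Peter--Weyl theory.

\begin{theo}[{\cite{Wor}, \cite[Sections 1.4 and 1.7]{NT}}]\label{theo.PW}
Every irreducible unitary representation of $\G$ is given, in a suitable orthonormal basis, by a unitary matrix $v=(v_{ij})\in M_n(M)$ for which there are $q_1,\dots,q_n>0$ such that
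\begin{equation}\label{eq.PW}
\sum_i q_i\,v_{ij}v_{ij}^*=q_j1,\qquad
h(v_{ij}m)=q_iq_j\,h(mv_{ij}),\qquad
S^2(v_{ij})=q_iq_j^{-1}v_{ij}
\end{equation}
for all indices and all $m\in M$.
\end{theo}

The first identity comes from the unitarity of the conjugate representation $(q_i^{1/2}q_j^{-1/2}v_{ij}^*)$, and the second from Schur's orthogonality relations.

\subsection{Projective representations and invariant states}\label{sec.inv}

\begin{defi}
A \emph{measurable projective representation} of $\G$ on $H$ is a normal unital $*$-homomorphism $\delta:\B(H)\to\B(H)\vt M$ with $(\delta\otimes\id)\delta=(\id\otimes\Delta)\delta$. It is \emph{cleft} if there is a unitary $u\in\B(H)\vt M$ with $\delta(x)=u(x\otimes1)u^*$ for all $x\in\B(H)$.
\end{defi}

Fix such a $\delta$. It is injective because $\B(H)$ is a factor, so the normal unital positive map $E=(\id\otimes h)\delta$ is faithful. Invariance of $h$ gives $(E\otimes\id)\delta(x)=E(x)\otimes1$, and hence $E^2=E$. The next lemma is a familiar averaging trick.

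\begin{lem}\label{lem.sub}
If $x\in\B(H)$ is self-adjoint and $x\otimes1\le\delta(x)$, then $\delta(x)=x\otimes1$.
\end{lem}

\begin{proof}
The faithful positive map $E\circ(\id\otimes h)$ sends the positive element $\delta(x)-x\otimes1$ to $E^2(x)-E(x)=0$.
\end{proof}

Composing $E$ with any normal state on $\B(H)$, we get a normal state $\Phi=\Tr(\varrho\,\cdot\,)$ which is \emph{invariant}:
\begin{equation}\label{eq.inv}
(\Phi\otimes\id)\delta(x)=\Phi(x)1,\qquad x\in\B(H).
\end{equation}
Choose an orthonormal basis of $H$ consisting of eigenvectors of $\varrho$, with matrix units $(e_{ij})_{i,j\in I}$. We label it so that
\[
\varrho=\sum_{j\in J}\lambda_je_{jj},\qquad \lambda_1\ge\lambda_2\ge\dots>0,\qquad \sum_{j\in J}\lambda_j=1,
\]
where $J=\{1,2,\dots\}\subset I$ is finite or countable.

Let $s=\sum_{j\in J}e_{jj}$ be the support of $\Phi$. The state $\Phi\otimes h$ has support $s\otimes1$, and by \eqref{eq.inv} it vanishes on the projection $\delta(1-s)$. Thus $s\otimes1\le\delta(s)$, and Lemma \ref{lem.sub} gives
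\begin{equation}\label{eq.s}
\delta(s)=s\otimes1.
\end{equation}
We keep these notations for the rest of the paper.

\section{\textsc{Cleftness of projective representations}}

We prove that $\delta(e_{11})\sim e_{11}\otimes1$ in $\B(H)\vt M$, and then deduce the theorem.

\subsection{A dichotomy for \texorpdfstring{$L^\infty(\G)$}{the von Neumann algebra}}\label{sec.dich}

\begin{pro}\label{pro.dich}
If $M$ has a non-zero finite central projection, then $h$ is a trace and $S^2=\id$. In particular, either $\G$ is of Kac type or $M$ is properly infinite.
\end{pro}

\begin{proof}
By Theorem \ref{theo.proj}.iii), $M$ has a normal tracial state $\tau$. Its support $z$ is a non-zero central projection. Let $v$ be as in Theorem \ref{theo.PW}, and put $t_{ij}=\tau(v_{ij}^*v_{ij})=\tau(v_{ij}v_{ij}^*)$. Unitarity of $v$ and the first identity in \eqref{eq.PW} give
\[
\sum_it_{ij}=1,\qquad\sum_jt_{ij}=1,\qquad\sum_iq_it_{ij}=q_j.
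\]
Therefore
\[
\sum_{i,j}(q_i-q_j)^2t_{ij}=\sum_iq_i^2-2\sum_jq_j^2+\sum_jq_j^2=0,
\]
so that $zv_{ij}=0$ whenever $q_i\ne q_j$. Using the first two identities in \eqref{eq.PW}, and then this vanishing, we find for each $j$ that
\[
q_j\,h(z)=\sum_iq_i\,h(v_{ij}zv_{ij}^*)=\sum_iq_i^2q_j\,h(zv_{ij}^*v_{ij})=q_j^3\sum_ih(zv_{ij}^*v_{ij})=q_j^3\,h(z).
\]
As $h(z)>0$, all $q_j$ equal $1$. This holds for every irreducible $v$, so the last two identities in \eqref{eq.PW} show that $h$ is a trace and that $S^2=\id$.
\end{proof}

\begin{rem}
The vanishing of $zv_{ij}$ for $q_i\neq q_j$ expresses the known fact that tracial states factor through the maximal Kac subgroup of So{\l}tan \cite[Appendix A]{Sol}. The additional input is normality of $\tau$, which provides a central projection $z$ on which $h$ can be evaluated. Normality cannot be dropped, since $C(SU_q(2))$ has characters. A related use of the modular property of $h$ appears in Krajczok's proof that a second countable compact quantum group whose scaling automorphisms are all inner is of Kac type \cite{Kra}.
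\end{rem}

\subsection{The non-Kac case}\label{sec.nonKac}

\begin{pro}\label{pro.nonKac}
If $\G$ is not of Kac type, then $\delta(e_{11})\sim e_{11}\otimes1$.
\end{pro}

\begin{proof}
Let $P$ be either of the two projections. By \eqref{eq.s} we have $P\le s\otimes1$. Hence $\Phi\otimes h$ is faithful on the corner of $P$, and $P$ is $\sigma$-finite. By Theorem \ref{theo.proj}.ii), it suffices to show that $P(1\otimes c)$ is infinite for every non-zero central projection $c\in M$.

Suppose that $P(1\otimes c)$ is finite. For $j\in J$, let $P_{jj}\in M$ be the $j$-th diagonal entry of $P$, and let $f_j$ be the support of $cP_{jj}$. The element $X_j=P(e_{j1}\otimes c)$ satisfies $X_j^*X_j=e_{11}\otimes cP_{jj}$, so its right support is $e_{11}\otimes f_j$. Its left support lies below $P(1\otimes c)$. Hence $f_j$ is a finite projection of $M$.

For both choices of $P$ we have $(\Phi\otimes\id)(P)=\lambda_11$, by \eqref{eq.inv}. Thus
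\[
\sum_{j\in J}\lambda_j\,cP_{jj}=\lambda_1c.
\]
The series converges in norm, so some partial sum is invertible in $cM$. It follows that $c=f_1\vee\dots\vee f_n$ for some $n$, and $c$ is finite by Theorem \ref{theo.proj}.i). This contradicts Proposition \ref{pro.dich}.
\end{proof}

\subsection{The Kac case}\label{sec.Kac}

In this subsection $h$ is a trace. Then $M$ is finite, and $S^2=\id$ by Proposition \ref{pro.dich}. For $a\in\Pol(\G)$ and $x\in\B(H)$, put
\[
T_a(x)=(\id\otimes h)\big(\delta(x)(1\otimes a)\big)=(\id\otimes h)\big((1\otimes a)\delta(x)\big).
\]
We begin with a form of the well-known strong invariance identity.

\begin{lem}\label{lem.adj}
We have $\Phi(T_a(y)x)=\Phi(yT_{S(a)}(x))$ for all $x,y\in\B(H)$ and $a\in\Pol(\G)$.
\end{lem}

\begin{proof}
Since $S^2=\id$, we have $\sum a_{(2)}S(a_{(1)})=\varepsilon(a)1$, and therefore $1\otimes a=\sum\Delta(a_{(2)})(S(a_{(1)})\otimes1)$. By invariance of $h$,
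\[
(\id\otimes h)\big(\Delta(m)(1\otimes a)\big)=\sum h(ma_{(2)})\,S(a_{(1)}),\qquad m\in M.
\]
Together with $(\delta\otimes\id)\delta=(\id\otimes\Delta)\delta$, this gives $\delta(T_a(y))=\sum T_{a_{(2)}}(y)\otimes S(a_{(1)})$. As $\Phi=(\Phi\otimes h)\delta$ and $\delta$ is multiplicative, we obtain for $a,b\in\Pol(\G)$
\begin{align*}
\Phi(T_a(y)x)&=\sum\Phi\big(T_{a_{(2)}}(y)\,T_{S(a_{(1)})}(x)\big),\\
\Phi(yT_b(x))&=\sum\Phi\big(T_{S(b_{(1)})}(y)\,T_{b_{(2)}}(x)\big).
\end{align*}
For $b=S(a)$ we have $\Delta(b)=\sum S(a_{(2)})\otimes S(a_{(1)})$, and the right hand sides agree.
\end{proof}

\begin{pro}\label{pro.rho}
If $\G$ is of Kac type, then $\delta(\varrho)=\varrho\otimes1$.
\end{pro}

\begin{proof}
Fix $j\in J$. Since $\varrho e_{1j}=\lambda_1e_{1j}$ and $e_{1j}\varrho=\lambda_je_{1j}$, we have $\lambda_j\Phi(e_{1j}x)=\lambda_1\Phi(xe_{1j})$ for all $x\in\B(H)$. Using Lemma \ref{lem.adj} twice,
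\[
\lambda_j\Phi\big(T_a(e_{1j})x\big)=\lambda_j\Phi\big(e_{1j}T_{S(a)}(x)\big)=\lambda_1\Phi\big(T_{S(a)}(x)e_{1j}\big)=\lambda_1\Phi\big(xT_a(e_{1j})\big).
\]
As $x$ is arbitrary, this says that $\lambda_j\,\varrho\,T_a(e_{1j})=\lambda_1T_a(e_{1j})\varrho$. The functionals $h(\,\cdot\,a)$ with $a\in\Pol(\G)$ separate the points of $M$, so
\begin{equation}\label{eq.comm}
\lambda_j(\varrho\otimes1)\delta(e_{1j})=\lambda_1\delta(e_{1j})(\varrho\otimes1).
\end{equation}
Multiply on the left by $\lambda_1^{-1}\delta(e_{j1})$. Since $\lambda_1^{-1}\varrho\le1$, we get
\[
\delta(e_{jj})(\varrho\otimes1)=\lambda_j\,\delta(e_{j1})(\lambda_1^{-1}\varrho\otimes1)\delta(e_{1j})\le\lambda_j\delta(e_{jj}).
\]
Summing over $j\in J$ and using \eqref{eq.s} yields $\varrho\otimes1\le\delta(\varrho)$. Now apply Lemma \ref{lem.sub}.
\end{proof}

\begin{cor}\label{cor.Kac}
If $\G$ is of Kac type, then $\delta(e_{11})\sim e_{11}\otimes1$.
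\end{cor}

\begin{proof}
The spectral projection of $\varrho$ for $\lambda_1$ is $p=e_{11}+\dots+e_{kk}$ with $k$ finite, and $\delta(p)=p\otimes1$ by Proposition \ref{pro.rho}. In the finite von Neumann algebra $\B(pH)\otimes M$, each of the families $(\delta(e_{jj}))_{j\le k}$ and $(e_{jj}\otimes1)_{j\le k}$ consists of $k$ equivalent projections adding up to the unit. So $\delta(e_{11})$ and $e_{11}\otimes1$ both have centre-valued trace $1/k$, and Theorem \ref{theo.proj}.iii) applies.
\end{proof}

\begin{rem}
If $\delta$ is ergodic, Proposition \ref{pro.rho} makes $\varrho$ a scalar, so $H$ is finite dimensional. This recovers \cite[Corollary 5.2]{DC}.
\end{rem}

\subsection{The implementing unitary and its \texorpdfstring{$2$}{2}-cocycle}\label{sec.main}

We can now conclude.

\begin{theo}[De Commer--Martos--Nest]\label{theo.main}
Let $\G$ be a compact quantum group and $H$ a Hilbert space. Every measurable projective representation $\delta$ of $\G$ on $H$ is cleft. Moreover, if $u$ is a unitary implementing $\delta$, there is a unitary $\Omega\in L^\infty(\G)\vt L^\infty(\G)$ such that
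\[
(\id\otimes\Delta)(u)\,\Omega_{23}^*=u_{12}u_{13},\qquad
(\Omega\otimes1)(\Delta\otimes\id)(\Omega)=(1\otimes\Omega)(\id\otimes\Delta)(\Omega).
\]
That is, $\Omega$ is a measurable $2$-cocycle and $u$ is an $\Omega^*$-representation.
\end{theo}

\begin{proof}
By Proposition \ref{pro.nonKac} and Corollary \ref{cor.Kac}, there is $w\in\B(H)\vt M$ with $w^*w=e_{11}\otimes1$ and $ww^*=\delta(e_{11})$. Put
\[
u=\sum_{i\in I}\delta(e_{i1})\,w\,(e_{1i}\otimes1).
\]
The summands are partial isometries with initial projections $e_{ii}\otimes1$ and final projections $\delta(e_{ii})$, and each of these two families adds up to $1$. So the sum converges strongly to a unitary. We have $u(e_{ij}\otimes1)=\delta(e_{i1})w(e_{1j}\otimes1)=\delta(e_{ij})u$, hence $\delta(x)=u(x\otimes1)u^*$ for all $x$ by normality.

Now let $u$ be any implementing unitary. The identity $(\delta\otimes\id)\delta=(\id\otimes\Delta)\delta$ says that $u_{13}^*u_{12}^*(\id\otimes\Delta)(u)$ commutes with $\B(H)\otimes1\otimes1$. It therefore equals $\Omega_{23}$ for a unitary $\Omega\in M\vt M$. Apply $\id\otimes\Delta\otimes\id$ and $\id\otimes\id\otimes\Delta$ to $(\id\otimes\Delta)(u)=u_{12}u_{13}\Omega_{23}$. By co-associativity the results agree, which reads
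\[
u_{12}u_{13}u_{14}\,\Omega_{23}\,(\Delta\otimes\id)(\Omega)_{234}=u_{12}u_{13}u_{14}\,\Omega_{34}\,(\id\otimes\Delta)(\Omega)_{234}.
\]
Cancelling $u_{12}u_{13}u_{14}$ gives the cocycle identity.
\end{proof}

\begin{rem}
The formulation of the theorem for Galois co-objects follows at once. By \cite[Section 1]{DC}, a Galois co-object $(N,\Delta_N)$ for $\G$, with $N\subset\B(L^2(\G),K)$, carries a unitary $Y\in\B(K)\vt N$ such that $(\id\otimes\Delta_N)(Y)=Y_{13}Y_{12}$. (It is the flipped adjoint of the left regular corepresentation.) Then $x\mapsto Y^*(x\otimes1)Y$ is a measurable projective representation on $K$. If $u$ implements it, then $Yu=1\otimes X$ for a unitary $X\in N$. Hence $N=XM$ and $\Delta_N(Xm)=(X\otimes X)\,\Omega\,\Delta(m)$ for $m\in M$, where $\Omega=(X^*\otimes X^*)\Delta_N(X)$ is a $2$-cocycle. So $(N,\Delta_N)$ is cleft.
\end{rem}

\end{document}
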